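\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PI}{\mathrm{Pr}^{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Lower Bound for the Size of\\ Random Maximal $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inspect the edges of $K_n$ in a uniformly random order, and accept each edge
that forms no copy of a fixed graph $H$ with those accepted before it.
Wolfovitz proved that if $H$ is regular and strictly $2$-balanced, then the
expected number of accepted edges is
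$\Omega(n^{2-(v_H-2)/(e_H-1)}(\ln\ln n)^{1/(e_H-1)})$. We give a short proof,
which does not need $H$ to be regular. It compares the process with a branching
process through one application of Harris's inequality, and its only tail bound
is Markov's inequality. In a separate final section we show that pruning the
branching process improves $\ln\ln n$ to $\ln n$. This recovers, in expectation,
the bound of Bohman and Keevash.
\end{abstract}

\section{Introduction}

Fix a graph $H$. Give the edges $f$ of $K_n$ independent birthtimes $\beta(f)$,
uniform in $[0,1]$, and inspect the edges from the first born to the last. An
edge is accepted if it forms no copy of $H$ with the edges accepted before it.
The accepted edges make up a maximal $H$-free graph $\MM_n(H)$, and we ask how
large their number $e(\MM_n(H))$ is on average.

Write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$. The
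graph $H$ is \emph{strictly $2$-balanced} if $v_H,e_H\ge 3$ and, among its
subgraphs $F$ with $v_F\ge 3$, the ratio $(e_F-1)/(v_F-2)$ is maximized only by
$F=H$. For regular $H$, the following is the main theorem of
Wolfovitz~\cite{Wol}. Our purpose is to prove it simply.

\begin{theorem}\label{thm:main}
For every strictly $2$-balanced graph $H$,
\[
\EE[e(\MM_n(H))]=\Omega\big(n^{2-(v_H-2)/(e_H-1)}(\ln\ln n)^{1/(e_H-1)}\big).
\]
\end{theorem}

Taking $H=K_{r,r}$ gives the Tur\'an bound
$\mathrm{ex}(n,K_{r,r})=\Omega(n^{2-2/(r+1)}(\ln\ln n)^{1/(r^2-1)})$
of~\cite{Wol}. With one more idea, the proof yields a stronger estimate, which is
due to Bohman and Keevash~\cite{BK}.

\begin{theorem}\label{thm:log}
Theorem~\ref{thm:main} holds with $\ln n$ in place of $\ln\ln n$.
\end{theorem}

\subsection{Previous bounds on $e(\MM_n(H))$}

A lower bound of order $n^{2-(v_H-2)/(e_H-1)}$ was obtained by Erd\H{o}s, Suen
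and Winkler~\cite{ESW} for $K_3$, by Bollob\'as and Riordan~\cite{BR} for $K_4$
and $C_4$, and by Osthus and Taraz~\cite{OT} for all strictly $2$-balanced
graphs. For $K_3$, Spencer~\cite{Spencer} gained an unbounded factor in
expectation, and Bohman~\cite{Bohman} found the true order $n^{3/2}(\ln n)^{1/2}$.

After Wolfovitz's work, Bohman and Keevash~\cite{BK} showed that the bound in
Theorem~\ref{thm:log} holds with high probability. Bennett and Bohman~\cite{BB}
simplified their proof and extended it to greedy independent sets in
hypergraphs. A matching upper bound is the subject of a recent preprint of
He~\cite{He}.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

To decide whether an edge $f$ is accepted, list the copies of $H$ in which $f$ is
born last, and ask the same question about their other edges. This recursion
produces a tree $\cT$. If each appearance of an edge in the recursion had its own
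independent birthtime, then $\cT$ would be a branching process, and the required
bound would follow in a few lines.

To pass to the true birthtimes, we compare the probabilities of a single outcome
$T$ in the two models. Suppose that $T$ is small and that its copies of $H$
overlap no more than they must. Then the birthtimes on $T$ have the same law in
both models. What remains of the event $\{\cT=T\}$ is that no further copy of $H$
is born in time to join the tree. This is an intersection of increasing events.
They are independent in the branching process and positively correlated in the
true process, so the dependence works in our favour. Hence $T$ is at least
$1-o(1)$ times as likely in the true process as in the branching process. We
finish by summing over the outcomes in which $f$ is accepted.

\subsubsection{Comparison with previous work}

The branching process and the notion of survival come from
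Spencer~\cite{Spencer}. Trees of this kind for general $H$, the factorial saving
along decreasing paths, and the use of strict balance to control overlaps all
appear in~\cite{Wol}. That proof first exposes a denser random graph and shows,
by upper and lower tail estimates, that it contains a deep and nearly regular
tree. It then bounds the errors caused by truncating the tree and by its
irregularity. We work with an exactly regular tree of infinite depth, and the
comparison by Harris's inequality replaces all of these steps.

Tree approximations of greedy algorithms are also used in~\cite{KMMS,NV}.
Keevash~\cite{Keevash} analyses random greedy matchings by coupling a backward
recursion with an unfolded tree carrying independent times; see
also~\cite{OpenAI} for triangle removal. The pruning rule of
Section~\ref{sec:log}, which examines the possible obstructions in order of time
and stops at the first real one, is the rule used in~\cite{Keevash}. It goes back
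to the local algorithms of~\cite{NO,YYI}.

\subsubsection{Comparison with the differential equation method}

The proofs in~\cite{Bohman,BK,BB} run forward in time and use martingales to keep
a family of subgraph counts close to their trajectories. For $K_3$,
Wolfovitz~\cite{Wol2} tracks similar counts by combining branching processes with
the semi-random method. These arguments give high probability statements and
structural information, which we do not obtain. For the expected size, however,
we need not track any count or prove any concentration.

\subsection{Organization of the paper}

Section~\ref{sec:main} defines the tree and derives Theorem~\ref{thm:main} from
two lemmas, which are proved in Sections~\ref{sec:ind} and~\ref{sec:transfer}.
Section~\ref{sec:log} proves Theorem~\ref{thm:log} and is not needed for
Theorem~\ref{thm:main}.

\subsection{Basic notation and conventions}

Throughout, $H$ is a fixed strictly $2$-balanced graph, $n$ is large, and implied
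constants depend only on $H$. Put $m=e_H-1$ and $d=m/(v_H-2)$. Strict balance
says that every $F\subsetneq H$ with $v_F\ge 3$ satisfies the two equivalent
inequalities
\begin{equation}\label{eq:bal}
e_F-1<d\,(v_F-2),\qquad e_H-e_F>d\,(v_H-v_F).
\end{equation}
It follows that $H$ has minimum degree at least $2$. This is clear if $v_H=3$.
Otherwise, applying~\eqref{eq:bal} to any two edges gives $d>1/2$, that is,
$2e_H>v_H$. So some two edges meet, and applying~\eqref{eq:bal} to them gives
$d>1$. Applying it to $H$ minus a vertex shows that every degree exceeds $d$.

We identify a set of edges with the graph it spans. For $g\in K_n$, let
$\Lambda(g)$ be the family of sets $G\subseteq K_n\setminus\{g\}$ for which
$G\cup\{g\}$ is a copy of $H$. Its size $N=\Theta(n^{v_H-2})$ does not depend
on $g$.

We use Harris's inequality~\cite{Harris} in its standard form: if
$E_1,\dots,E_k$ are increasing events determined by finitely many independent
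real random variables, then $\PR[\bigcap_i E_i]\ge\prod_i\PR[E_i]$.

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an edge $f\in K_n$.

\begin{definition}[the tree $U$]
The infinite rooted tree $U$ has nodes labeled by edges of $K_n$. Its root $u_0$
has label $f$. A node with label $g$ has, for each $G\in\Lambda(g)$, a
\emph{brood} of $m$ children, labeled by the edges of $G$. We call $G$ the label
of the brood. A \emph{subtree} of $U$ always consists of the root and of whole
broods, and $|T|$ denotes the number of nodes of a subtree $T$.
\end{definition}

\begin{definition}[the tree $\cT$, survival]
Suppose that each node $u$ of $U$ has a time $t(u)\in[0,1]$. The time of a brood
$A$ is $t(A)=\max_{v\in A}t(v)$. A brood $A$ of $u$ is \emph{early} if
$t(A)<t(u)$. Let $\cT$ be the subtree reached from the root through early broods.
A node \emph{survives} if none of its early broods consists entirely of surviving
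nodes.
\end{definition}

When $\cT$ is finite, this rule decides the survival of the root from the times
on $\cT$, starting at the leaves. We consider two laws for the times.
\begin{itemize}
\item Under the \emph{true law} $\PR$, the time of a node is the birthtime of its
label. No label repeats along a path down $\cT$, so $\cT$ is finite. By induction
on the birthtimes, a node survives if and only if its label lies in $\MM_n(H)$.
\item Under the \emph{independent law} $\PI$, the times of all the nodes are
independent and uniform in $[0,1]$. Lemma~\ref{lem:ind}(i) shows that $\cT$ is
almost surely finite. The same holds with any node as the root, so survival is
again well defined.
\end{itemize}
Let $x(s)=\PI[t(u_0)<s\text{ and }u_0\text{ survives}]$. For a parameter
$\rho\in(0,1/2]$, let $S$ be the event that $t(u_0)<\rho$ and $u_0$ survives, and
put
\[
\lambda=N\rho^m,\qquad \mu=Nx(\rho)^m .
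\]
Thus $\PI[S]=x(\rho)$ and $\PR[S]\le\PR[f\in\MM_n(H)]$. The first lemma analyses
the independent law, and the second transfers the result to the true law.

\begin{lemma}\label{lem:ind}
\mbox{}
\begin{enumerate}
\item[(i)] $\EE^*\big[\,|\cT|\ \big|\ t(u_0)=s\big]\le\exp(mNs^m)$ for all
$s\in[0,1]$.
\item[(ii)] $x(\rho)\ge\rho e^{-2\mu}$ and $\lambda\le e^{3m\mu}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:transfer}
Suppose that $\rho=\rho(n)$ and $L=L(n)$ satisfy $\lambda,L\ge1$ and
$\lambda L^{v_H}=o(n^{1/m})$. Then
\[
\PR[S]\ge(1-o(1))\,\PI\big[S,\ |\cT|\le L\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\rho$ so that $\lambda=\sqrt{\ln n}$, and let
$L=e^{(m+1)\lambda}=n^{o(1)}$. By Lemma~\ref{lem:ind}(ii),
\[
\PI[S]=(\mu/N)^{1/m}\ge\Big(\frac{\ln\ln n}{6mN}\Big)^{1/m}.
\]
By Lemma~\ref{lem:ind}(i) and Markov's inequality,
$\PI[t(u_0)<\rho,\ |\cT|>L]\le\rho e^{-\lambda}=o(N^{-1/m})$.
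Lemma~\ref{lem:transfer} now gives
$\PR[f\in\MM_n(H)]=\Omega\big(((\ln\ln n)/N)^{1/m}\big)$. Summing over the
$\binom n2$ edges $f$ proves the theorem.
\end{proof}

\section{Proof of Lemma~\ref{lem:ind}}\label{sec:ind}

(i) There are $(mN)^k$ nodes at depth $k$ in $U$. For one of them to lie in
$\cT$, all $mk$ nodes in the $k$ broods along its path must have times below $s$,
and the $k$ non-root nodes on the path must have decreasing times. This has
probability $s^{mk}/k!$. Now sum over $k\ge0$.

\medskip\noindent
(ii) Apart from its labels, $U$ looks the same below every node. So a given brood
has time below $s$ and consists of surviving nodes with probability $x(s)^m$,
independently for the $N$ broods of a node. Hence
\begin{equation}\label{eq:q}
x(s)=\int_0^s q(y)\,dy,\qquad\text{where}\quad q(y)=\big(1-x(y)^m\big)^N .
\end{equation}
The function $q$ is decreasing, and $x(\rho)\le\rho\le1/2$. Since
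$1-z\ge e^{-2z}$ for $0\le z\le1/2$, we get
$x(\rho)\ge\rho\,q(\rho)\ge\rho e^{-2\mu}$. Taking $m$th powers and multiplying
by $N$ gives $\lambda\le\mu e^{2m\mu}\le e^{3m\mu}$. \qed

\section{Proof of Lemma~\ref{lem:transfer}}\label{sec:transfer}

\subsection{Good trees}

\begin{definition}[good tree]
A subtree $T$ with $k$ broods is \emph{good} if $|T|\le L$ and the graph $W(T)$
formed by its labels has $2+k(v_H-2)$ vertices.
\end{definition}

The second condition says that if the broods are added one at a time, parents
before children, then each brings $v_H-2$ new vertices. In particular, the nodes
of a good tree have distinct labels.

\begin{proposition}\label{prop:good}
$\PI[S,\ \cT\text{ is good}]\ge(1-o(1))\,\PI[S,\ |\cT|\le L]$.
\end{proposition}

\begin{proof}
We may generate $\PI$ in two stages. First put independent times on an unlabeled
copy of $U$. This determines $\cT$ and whether $S$ occurs. Then label the tree
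from the root down, matching the broods of each node with label $g$ to the
members of $\Lambda(g)$ uniformly at random.

Suppose that $|\cT|\le L$, and reveal the labels of the broods of $\cT$ one at a
time, parents before children. Each label is uniform among at least $N-L$ members
of some $\Lambda(g)$. Only $O(Ln^{v_H-3})$ of these contain a previously used
vertex other than the ends of $g$. So $\cT$ fails to be good with probability
$O(L^2/n)=o(1)$.
\end{proof}

\begin{fact}\label{fact:copies}
If $T$ is good, then every copy of $H$ in $W(T)$ consists of the label of a brood
of $T$ together with the label of its parent.
\end{fact}

\begin{proof}
List the broods of $T$, parents before children. Let $H_j$ be the copy of $H$
formed by the label of the $j$th brood and the label $g_j$ of its parent. Put
$W_0=\{f\}$ and $W_j=W_{j-1}\cup H_j$. Then $H_j$ meets $W_{j-1}$ only in $g_j$
and its two ends.

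Given a copy $H'$ of $H$ in $W(T)$, take the least $j$ with $H'\subseteq W_j$.
Then $H'$ has $a\ge1$ vertices and $b\ge1$ edges outside $W_{j-1}$. Suppose that
$b<m$. These vertices and edges, together with $g_j$ and its ends, form a proper
subgraph of $H_j$, so $b<da$ by the first inequality in~\eqref{eq:bal}. But
$H'\cap W_{j-1}$ is a proper subgraph of $H'$ with at least two edges, so $b>da$
by the second. This contradiction shows that $b=m$, that is,
$H'\supseteq H_j\setminus\{g_j\}$. As $H$ has minimum degree at least $2$, the
graphs $H'$ and $H_j$ have the same vertex set. On that set $W_j$ induces $H_j$,
so $H'=H_j$.
\end{proof}

\subsection{The true law versus the independent law}

For a subtree $T$, let $\partial T$ be the set of pairs $(u,A)$ in which $u$ is a
node of $T$ and $A$ is a brood of $u$ outside $T$. For Theorem~\ref{thm:main} we
need only the case $\theta=t$ of the next proposition.

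\begin{proposition}\label{prop:harris}
Let $T$ be good. Condition on times for its nodes such that $t(u_0)<\rho$ and all
broods of $T$ are early. Fix numbers $\theta(u)\in[0,t(u)]$ for $u\in T$, and let
$E_\theta$ be the event that $t(A)>\theta(u)$ for all $(u,A)\in\partial T$. Then
the conditional probabilities satisfy
\[
\PR[E_\theta]\ge\big(1-O(\lambda L^{v_H}n^{-1/m})\big)\,\PI[E_\theta].
\]
\end{proposition}

\begin{proof}
Write $W=W(T)$. Under the true law, each event $\{t(A)>\theta(u)\}$ is increasing
in the independent birthtimes of the edges outside $W$. By Harris's inequality,
\[
\PR[E_\theta]\ge\prod_{(u,A)\in\partial T}\PR[t(A)>\theta(u)],
\qquad\text{while}\qquad
\PI[E_\theta]=\prod_{(u,A)\in\partial T}\big(1-\theta(u)^m\big).
\]
Consider a factor of the first product, and let $g$ and $G$ be the labels of $u$
and $A$. These labels determine the pair $(u,A)$. There are three cases.
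\begin{enumerate}
\item \emph{No edge of $G$ lies in $W$.} The factor equals $1-\theta(u)^m$.

\item \emph{All edges of $G$ lie in $W$.} By Fact~\ref{fact:copies}, the copy
$G\cup\{g\}$ comes from a brood of $T$ and its parent $u'$. The labels in $T$ are
distinct and $A$ is not in $T$, so $u\ne u'$. Hence $u$ is a child of $u'$, and
$G$ contains the label of $u'$. Thus $t(A)\ge t(u')>t(u)\ge\theta(u)$, and the
factor equals $1$.

\item \emph{Some but not all edges of $G$ lie in $W$.} The edges common to
$G\cup\{g\}$ and $W$ form a copy of some $F\subsetneq H$ with $v_F\ge3$. As
$\theta(u)<\rho$, the factor is at least $1-\rho^{e_H-e_F}$. As $W$ has at most
$2L$ vertices, each $F$ arises from $O(L^{v_H}n^{v_H-v_F})$ pairs $(g,G)$.
\end{enumerate}
The factors in the first two cases have product at least $\PI[E_\theta]$. Since
$\rho=\Theta(\lambda^{1/m}n^{-1/d})$, those in the third have product at least
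\[
1-\sum_F O\big(L^{v_H}n^{v_H-v_F}\rho^{e_H-e_F}\big)
\ \ge\ 1-\sum_F O\big(\lambda L^{v_H}n^{v_H-v_F-(e_H-e_F)/d}\big).
\]
The last exponent of $n$ is negative by~\eqref{eq:bal}. It is an integer multiple
of $1/m$, so it is at most $-1/m$.
\end{proof}

We can now prove Lemma~\ref{lem:transfer}. Let $T$ be good. Its labels are
distinct, so the times on $T$ have the same distribution under both laws. Up to a
null set, the event $S\cap\{\cT=T\}$ says two things:
\begin{itemize}
\item $t(u_0)<\rho$, all broods of $T$ are early, and the root survives when
survival is computed within $T$;
\item $E_\theta$ occurs, with $\theta=t$.
\end{itemize}
The first depends only on the times on $T$. Integrating
Proposition~\ref{prop:harris} over the times that satisfy it gives
$\PR[S,\ \cT=T]\ge(1-o(1))\,\PI[S,\ \cT=T]$, uniformly in $T$. Sum over all good
$T$ and apply Proposition~\ref{prop:good}. This proves Lemma~\ref{lem:transfer},
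and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

Our bound on $|\cT|$ is exponential in $\lambda$, and this is what limited us to
$\ln\ln n$. We now prune $\cT$ to a tree whose expected size is only exponential
in $\mu$.

Regard $\{u_0\}$ as a brood too, belonging to every subtree. Say that a brood
\emph{survives} if all its nodes do. A \emph{successor} of a brood $A$ is an
early brood of a node of $A$. Thus $A$ survives if and only if none of its
successors does.

\begin{definition}[the pruned tree $\cP$]
Let $\tau(A)$ be the least time of a surviving successor of $A$, with
$\tau(A)=\infty$ if there is none. The subtree $\cP$ is grown from $\{u_0\}$ by
adding, for each brood $A$ already present, all successors $B$ of $A$ with
$t(B)\le\tau(A)$.
\end{definition}

\begin{lemma}\label{lem:transfer2}
Lemma~\ref{lem:transfer} holds with $\cP$ in place of $\cT$.
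\end{lemma}

\begin{proof}
The definition of $\cP$ does not involve labels, so the proof of
Proposition~\ref{prop:good} applies to it unchanged. Fix a good $T$, and times on
$T$ as in Proposition~\ref{prop:harris}; for other times, $S\cap\{\cP=T\}$ is
impossible. Let $\tau_T$ be the function $\tau$ computed within $T$, and consider
the statement
\begin{quote}
$(*)$\quad for each brood $A$ of $T$, a successor $B$ of $A$ lies in $T$ if and
only if $t(B)\le\tau_T(A)$.
\end{quote}
The event $\{\cP=T\}$ is the same statement with $\tau$ in place of $\tau_T$. We
claim that either statement implies $\tau=\tau_T$ on $T$, so that the two are
equivalent. Argue by induction from the leaves. If $\tau=\tau_T$ on the
successors of $A$ in $T$, then each of them survives within $T$ exactly when it
survives, so $\tau(A)\le\tau_T(A)$. If $\tau(A)$ is finite, then under either
statement a successor attaining it lies in $T$. So $\tau(A)=\tau_T(A)$, as
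claimed.

For each node $u$ in a brood $A$ of $T$, put $\theta(u)=\min\{t(u),\tau_T(A)\}$.
By the claim, $S\cap\{\cP=T\}$ holds exactly when $\tau_T(\{u_0\})=\infty$ and
$(*)$ holds. The only part of this not determined by the times on $T$ is $(*)$
for successors outside $T$. That part is implied by $E_\theta$, and under $\PI$
it is almost surely equivalent to $E_\theta$. Now integrate
Proposition~\ref{prop:harris} and sum over $T$ as before.
\end{proof}

\begin{lemma}\label{lem:size}
$\EE^*\big[\,|\cP|\ \big|\ t(u_0)=s\big]\le1+m\lambda e^{2m\mu}$ for all
$s\le\rho$.
\end{lemma}

\begin{proof}
Fix a chain $A_1,\dots,A_k$, where $A_1$ is a brood of $u_0$ and $A_{i+1}$ is a
brood of a node $u_i\in A_i$. There are $N(mN)^{k-1}$ such chains. Condition on
the times of the nodes in these broods, and write $s_i=t(A_i)$. If $A_k$ lies in
$\cP$, then $\rho>s_1>\dots>s_k$, and for $1\le i<k$ we have $t(u_i)>s_{i+1}$ and
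$\tau(A_i)\ge s_{i+1}$. Therefore, for $1\le i<k$:
\begin{itemize}
\item apart from $A_{i+1}$, the node $u_i$ has no surviving brood of time below
$s_{i+1}$;
\item each $v\in A_i\setminus\{u_i\}$ has no surviving brood of time below
$\min\{t(v),s_{i+1}\}$.
\end{itemize}
These events depend on disjoint parts of $U$ outside the chain, so they are
independent. With $q$ as in~\eqref{eq:q}, their probabilities are
$(1-x(s_{i+1})^m)^{N-1}\le2q(s_{i+1})$ and $q(\min\{t(v),s_{i+1}\})$,
respectively.

Next, condition only on $s_1>\dots>s_k$ and on which node of each $A_i$ has time
$s_i$. The other times in $A_i$ are then independent and uniform in $[0,s_i]$.
For every $v\in A_i$, the mean of $q(\min\{t(v),s_{i+1}\})$ is a convex
combination of $q(s_{i+1})$ and the average of $q$ over $[0,s_{i+1}]$. Since $q$
is decreasing, this mean is at most that average, which is $x(s_{i+1})/s_{i+1}$.

Finally, the $s_i$ are independent with densities $ms_i^{m-1}$, and
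$mqx^{m-1}=(x^m)'$ by~\eqref{eq:q}. So the probability that $A_k$ lies in $\cP$
is at most
\[
\int_{\rho>s_1>\dots>s_k>0} ms_1^{m-1}\prod_{i=2}^k 2m\,q(s_i)\,x(s_i)^{m-1}
\ ds_1\cdots ds_k
\ \le\ \rho^m\,\frac{(2x(\rho)^m)^{k-1}}{(k-1)!}.
\]
Summing over all chains and all $k\ge1$, the expected number of broods of $\cP$
other than $\{u_0\}$ is at most $\lambda e^{2m\mu}$. Each has $m$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The quantity $\mu$ is continuous in $\rho$ and tends to $0$ with $\rho$. At
$\rho=1/2$ it is at least $(1-o(1))(\ln n)/(3m)$, by Lemma~\ref{lem:ind}(ii). So
we may choose $\rho\le1/2$ with
\[
\mu=\frac{\ln n}{9v_Hm^2},\qquad\text{and we put}\quad L=e^{7m\mu}.
\]
Then $1\le\mu\le\lambda\le e^{3m\mu}$ and
$\lambda L^{v_H}\le e^{8v_Hm\mu}=o(n^{1/m})$, so Lemma~\ref{lem:transfer2}
applies. By Lemma~\ref{lem:size}, Markov's inequality and
Lemma~\ref{lem:ind}(ii),
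\[
\PI[t(u_0)<\rho,\ |\cP|>L]=O(\rho e^{-2m\mu})=o(x(\rho)),
\]
where we used $m\ge2$. Hence
$\PR[f\in\MM_n(H)]\ge(1-o(1))\,x(\rho)=\Omega\big(((\ln n)/N)^{1/m}\big)$, and
summing over $f$ completes the proof.
\end{proof}

\end{document}
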